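\documentclass{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\p}{\mathfrak p}
\newcommand{\rp}{\mathfrak p^\Lsh}
\newcommand{\s}{\mathfrak s}
\newcommand{\rs}{\mathfrak s^\Lsh}
\newcommand{\PP}{\mathfrak P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\SSS}{{\rm SSS}}
\newcommand{\SC}{{\rm SC}}
\newcommand{\pre}{\preccurlyeq}
\newcommand{\id}{{\rm id}}

\title{Optimal conjugators and cyclic sliding in Garside groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gebhardt and Gonz\'alez-Meneses proved that, for a super summit element with rigid conjugates, iterated cyclic sliding yields the minimal positive conjugator to a sliding circuit. We give a two-sided version which holds for every element of a Garside group of finite type. If rigid conjugates exist, we obtain a closed formula for the minimal conjugator, and show that ordinary sliding uses the least possible number of steps up to a factor $2(||\Delta||-1)$, from any starting point. We also determine the worst case: there is a Garside group in which the shortest conjugator from a super summit element to a rigid element has exponential length, and one in which the existence of a rigid conjugate is PSPACE-complete.
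\end{abstract}

\section{Introduction}

Conjugacy in a Garside group $G$ is usually studied through special conjugations which lead an element $x$ into a finite invariant subset of its conjugacy class. The classical ones are cycling and decycling~\cite{EM}. In~\cite{GG1}, Gebhardt and Gonz\'alez-Meneses replaced them by {\it cyclic sliding} $\s$, which leads to the {\it set of sliding circuits} $\SC(x)$. Among the positive elements conjugating $x$ into $\SC(x)$ there is one, $c(x)$, which is a prefix of all others. Write $\PP_k(x)$ for the conjugating element of $k$ successive slidings. The main result of~\cite{GG1} (Theorem~1.2 there) says that $\PP_k(x)=c(x)$ for large $k$, provided that $x$ is super summit and has a rigid conjugate.

Neither hypothesis can be omitted from that statement (Example~\ref{E:braids}), and it gives no information on $k$ or on the length of $c(x)$. This paper deals with both points. Throughout, $G$ is of finite type and $N=||\Delta||$.

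The hypotheses disappear if one slides to the right before sliding to the left. Let $p$ and $q$ be the summit infimum and supremum of $x$, and let
\begin{equation}\label{E:rho}
 \rho(x)=\bigvee_{j\ge0}\left(x^{-j}\Delta^{jp}\vee x^{j}\Delta^{-jq}\right);
\end{equation}
this is the minimal positive conjugator from $x$ to its super summit set $\SSS(x)$.

\begin{theorem}\label{T:general}
Let $x\in G$ be arbitrary. Conjugate $x$ by $\rho(x)$, apply $k$ cyclic right slidings and then $k$ cyclic slidings, and let $c_k(x)$ be the total conjugating element. Then $c_k(x)$ is the minimal positive element conjugating $x$ into $\s^k(\SSS(x))$. In particular, $c_0(x)\pre c_1(x)\pre\cdots$, and $c_k(x)=c(x)$ for all large $k$.
\end{theorem}

If rigid conjugates exist one can say more, still without assuming that $x$ is super summit.

\begin{theorem}\label{T:rigid}
Let $x\in G$ have a rigid conjugate, and let $d$ be the least canonical length of any element conjugating $x$ to a rigid element. Then $d=\ell(c(x))$ and the following hold.
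\begin{enumerate}
\item $c(x)=x^m\rho(x)\Delta^{-mp}\wedge x^{-m}\rho(x)\Delta^{mq}$ for all $m\ge(N-1)d$.
\item The least $T$ such that $\s^T(x)$ is rigid satisfies $d\le T\le 2(N-1)d$.
\item If $x$ is super summit, then $T\le(N-1)d$, and the conjugating elements of the first $d$ slidings of $x^N$ are exactly the factors of the left normal form of $c(x)$.
\end{enumerate}
\end{theorem}

It remains to ask how large $d$ can be. Sliding neither lowers the infimum nor raises the supremum, so counting elements gives $d\le T\le|[1,\Delta]|^{\ell(x)}$. One might expect the truth to be much smaller. Gonz\'alez-Meneses and Wiest~\cite[Conjecture~3.5]{GW} conjectured a polynomial bound on the number of slidings in braid groups, and Calvez~\cite{Calvez} proved a linear one for pseudo-Anosov super summit braids with rigid conjugates and a fixed number of strands. For Garside groups, however, the exponential bound has the right order.

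\begin{theorem}\label{T:exp}
There is a Garside group of finite type with $||\Delta||=4$ which contains, for every $L=20\cdot3^k$ with $k\ge1$, a super summit element $x$ of canonical length $L$ such that $x$ has rigid conjugates, but every element conjugating $x$ to a rigid element has canonical length at least $2^{L/20}$.
\end{theorem}

Thus sliding, cycling, decycling and every other procedure conjugating by one simple element at a time need exponentially many steps to make these elements rigid. Unless ${\rm P}={\rm PSPACE}$, an algorithm of a different kind cannot be efficient in general either:

\begin{theorem}\label{T:pspace}
There is a Garside group of finite type with $||\Delta||=4$ in which it is PSPACE-complete to decide whether a given element has a rigid conjugate.
\end{theorem}

The closest antecedent of Theorem~\ref{T:general} is Algorithm~2 of~\cite{GG2}, which finds the minimal conjugators starting at a known element of $\SC(x)$ by iterating pullbacks and then transports around its circuit. The idea of going backwards first comes from there; Theorem~\ref{T:general} needs no circuit of reference and identifies every intermediate stage. Formula~(\ref{E:rho}) is a closed form of the procedure in~\cite{FG,GG2}. Relations between iterated cycling and powers appear in~\cite{BGG}, and cycling operations with parameters in~\cite{Zheng}. For super summit braids, the bound $T\le Nd$ is in~\cite{Calvez}. We do not claim that the constants in Theorem~\ref{T:rigid} are sharp, and we obtain no new bound on $d$ in braid or Artin-Tits groups.

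Section~\ref{S:background} fixes notation. In Section~\ref{S:operators} we express sliding as a lattice operator and prove Theorem~\ref{T:general}. Section~\ref{S:rigid} applies this to rigid elements and proves Theorem~\ref{T:rigid}. The groups of Theorems~\ref{T:exp} and~\ref{T:pspace} are constructed in Section~\ref{S:examples}.

\section{Background}\label{S:background}

Everything in this section can be found in~\cite{GG1}.

\subsection{Garside groups}

A {\bf Garside structure of finite type} $(G,P,\Delta)$ consists of a submonoid $P$ with $P\cap P^{-1}=\{1\}$ and an element $\Delta\in P$, subject to four conditions. The {\bf prefix order}, given by $a\pre b\Leftrightarrow a^{-1}b\in P$, is a lattice order, with operations $\wedge$ and $\vee$. The set $[1,\Delta]$ of {\bf simple elements} is finite and generates $G$. One has $\Delta^{-1}P\Delta=P$. Finally, for $a\in P$ the maximal number $||a||$ of steps of a strict chain from $1$ to $a$ is finite.

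In particular, bounded monotone sequences in $G$ are eventually constant, and a strict chain in $[g,g\Delta]$ has at most $N$ steps. We will also use that
\begin{equation}\label{E:head}
 g\pre h \ \mbox{ and }\ h\wedge g\Delta=g\quad\Longrightarrow\quad h=g.
\end{equation}

The integers $\inf(x)$ and $\sup(x)$ are the largest and the smallest ones with $\Delta^{\inf(x)}\pre x\pre\Delta^{\sup(x)}$, and $\ell(x)=\sup(x)-\inf(x)$ is the {\bf canonical length}. For simple $a$ put $\partial(a)=a^{-1}\Delta$. A pair $a,b$ of simple elements is {\bf left weighted} if $\partial(a)\wedge b=1$, that is, if there is no atom $s\pre b$ with $as$ simple. The {\bf left normal form} of $x$ is the unique expression $\Delta^{\inf(x)}x_1\cdots x_{\ell(x)}$ with simple factors $x_i\ne1,\Delta$ in which consecutive factors are left weighted.

We write $x^g=g^{-1}xg$. The largest infimum $p$ and the smallest supremum $q$ in the conjugacy class of $x$ are attained simultaneously. The conjugates attaining them form the finite set $\SSS(x)$.

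\subsection{Cyclic sliding}

The {\bf preferred prefix} $\p(x)$ and the {\bf preferred suffix} $\rp(x)$ are the simple elements given by
$$
 \p(x)=x\Delta^{-\inf(x)}\wedge x^{-1}\Delta^{\sup(x)}\wedge\Delta,\qquad
 \rp(x)^{-1}=x^{-1}\Delta^{\inf(x)}\vee x\Delta^{-\sup(x)}\vee\Delta^{-1}.
$$
If $x$ has left normal form $x_1\cdots x_r$ with $r>0$, then $\p(x)=x_1\wedge\partial(x_r)$. {\bf Cyclic sliding} and {\bf cyclic right sliding} are $\s(x)=x^{\p(x)}$ and $\rs(x)=x^{\rp(x)^{-1}}$, and $\PP_k(x)=\p(x)\p(\s(x))\cdots\p(\s^{k-1}(x))$. One has $\inf(\s(x))\ge\inf(x)$ and $\sup(\s(x))\le\sup(x)$.

The set $\SC(x)$ consists of the conjugates of $x$ which are periodic under $\s$. It is contained in $\SSS(x)$ and is invariant under conjugation by $\Delta$. An element $y$ is {\bf rigid} if $\p(y)=1$. In that case, for $m\ge1$ the power $y^m$ is rigid, with infimum $m\inf(y)$ and supremum $m\sup(y)$.

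If $x^\alpha\in\SC(x)$, then $\alpha\Delta^{-\inf(\alpha)}$ is a positive conjugator into $\SC(x)$. Hence
\begin{equation}\label{E:shortest}
 \inf(c(x))=0\qquad\mbox{and}\qquad \ell(c(x))\le\ell(\alpha)\ \mbox{ whenever } x^\alpha\in\SC(x).
\end{equation}

\section{Sliding as a lattice operator}\label{S:operators}

\subsection{The sliding operators}

In this section and the next we fix $x$, with summit infimum $p$ and summit supremum $q$. Instead of the conjugates $x^h$, we follow the conjugating elements $h$. The maps
$$
 Ah=xh\Delta^{-p},\qquad Bh=x^{-1}h\Delta^{q},\qquad Dh=h\Delta
$$
are commuting automorphisms of the lattice $(G,\pre)$, and $AB=D^{q-p}$. As $h\pre Ah$ means $\inf(x^h)\ge p$, and $h\pre Bh$ means $\sup(x^h)\le q$, we have
$$
 \Omega:=\{h\in G\mid x^h\in\SSS(x)\}=\{h\in G\mid h\pre Ah,\ h\pre Bh\}.
$$
This set is closed under $\wedge$, and under every order preserving map which commutes with $A$ and $B$.

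\begin{definition}
With gcds and lcms of maps taken pointwise, the {\bf sliding operators} are
$$
 F_{a,b}=D\wedge D^aA\wedge D^bB\quad(a,b\ge0),\qquad F=F_{0,0},\qquad F_*=D^{-1}\vee A^{-1}\vee B^{-1}.
$$
\end{definition}

\begin{lemma}\label{L:operators}
The sliding operators preserve $\pre$, commute with $A$, $B$ and $D$, and map $\Omega$ into itself. Moreover:
\begin{enumerate}
\item If $\inf(x^h)=p-a$ and $\sup(x^h)=q+b$, then $h\,\p(x^h)=F_{a,b}h$.
\item If $h\in\Omega$, then $h\,\p(x^h)=Fh$ and $h\,\rp(x^h)^{-1}=F_*h$.
\item For all $g,h\in G$ and $k\ge0$, one has $F_*^kg\pre h$ if and only if $g\pre F^kh$.
\item Finite gcds of elements of $\langle A,B,D\rangle$, such as the $F_{a,b}$, preserve $\wedge$ and commute with each other.
\end{enumerate}
\end{lemma}

\begin{proof}
The first sentence and Claim~4 hold because $\langle A,B,D\rangle$ is an abelian group of lattice automorphisms, so that $(\bigwedge_iU_i)(\bigwedge_jV_j)=\bigwedge_{i,j}U_iV_j$ for its elements. Claims~1 and~2 are the definitions of $\p(x^h)$ and $\rp(x^h)^{-1}$, multiplied on the left by $h$. For Claim~3, both $F_*g\pre h$ and $g\pre Fh$ say that $g$ is a prefix of $Dh$, $Ah$ and $Bh$; now use induction on $k$.
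\end{proof}

\begin{lemma}\label{L:rho}
The lcm $\rho=\rho(x)$ in~(\ref{E:rho}) exists, and it is the minimal positive element of $\Omega$.
\end{lemma}

\begin{proof}
The set $\Omega$ is non-empty and $D\Omega=\Omega$, so it contains positive elements. If $h$ is one of them, then $A^{-i}B^{-j}1\pre A^{-i}B^{-j}h\pre h$ for all $i,j\ge0$. Thus the elements $A^{-i}B^{-j}1$ have an lcm, which is positive and is a prefix of $h$. It lies in $\Omega$, because $A^{-1}$ and $B^{-1}$ map this family into itself. Since $A^{-1}B^{-1}=D^{p-q}$ and $p\le q$, only the terms with $i=0$ or $j=0$ matter, and these are the terms of~(\ref{E:rho}).
\end{proof}

\subsection{Two-sided sliding}

\begin{proof}[Proof of Theorem~\ref{T:general}]
By Lemmas~\ref{L:operators} and~\ref{L:rho}, $c_k(x)=F^kF_*^k\rho$. We first check that
$$
 F^k(\Omega)=\{h\in G\mid x^h\in\s^k(\SSS(x))\}.
$$
One inclusion is Lemma~\ref{L:operators}~(2). Conversely, if $x^h=\s^k(x^g)$ with $g\in\Omega$, then $h=\gamma\,F^kg$ for some $\gamma$ commuting with $x$. Left multiplication by $\gamma$ is a lattice automorphism commuting with $A$, $B$ and $D$, so $\gamma g\in\Omega$ and $h=F^k(\gamma g)$.

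Now $c_k(x)\in F^k(\Omega)$, and $1\pre\rho\pre c_k(x)$ by Lemma~\ref{L:operators}~(3). Let $F^kg$, with $g\in\Omega$, be any positive element of $F^k(\Omega)$. It lies in $\Omega$, so $\rho\pre F^kg$. Hence $F_*^k\rho\pre g$, and therefore $c_k(x)\pre F^kg$.

Finally, the finite sets $\s^k(\SSS(x))$ decrease with $k$, and for large $k$ they equal the set $\SC(x)$ of periodic points of $\s$.
\end{proof}

\begin{example}\label{E:braids}
The super summit braid $x=\sigma_3\sigma_2\sigma_1\in B_4$ is used in~\cite{GG1} to show that sliding can overshoot: $c(x)=\sigma_3$, while $\p(x)=\sigma_3\sigma_2$. Here $\rp(x)=\sigma_2\sigma_1$, and $\rs(x)=\sigma_2\sigma_1\sigma_3$ is its own preferred prefix. So $c_1(x)=(\sigma_2\sigma_1)^{-1}\sigma_2\sigma_1\sigma_3=\sigma_3$.

Sliding can also overshoot when rigid conjugates exist. Let $x=\sigma_2\sigma_1\sigma_2^{-1}=\sigma_1^{-1}\sigma_2\sigma_1\in B_4$, which has infimum $-1$ and supremum $1$. As $\sigma_1$ is rigid, $c(x)=\sigma_2$. But $\sigma_3^{-1}x\Delta=(\sigma_1\sigma_3)^{-1}\sigma_2\sigma_1\Delta$ and $\sigma_3^{-1}x^{-1}\Delta=(\sigma_2\sigma_1\sigma_3)^{-1}\sigma_1\Delta$ are positive, so $\sigma_3\pre\p(x)$.
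\end{example}

\section{Applications to rigid elements}\label{S:rigid}

Assume in this section that $x$ has a rigid conjugate, and let $R=\{r\in G\mid Fr=r\}$. Then $R\subseteq\Omega$. Rigid elements are super summit, so by Lemma~\ref{L:operators}~(2), $R$ is the set of all $r$ such that $x^r$ is rigid. It is non-empty and $DR=R$, so every element of $G$ is a prefix of an element of $R$.

\begin{lemma}\label{L:speed}
Let $h\in\Omega$. The sequence $F^kh$ increases and stabilises at the minimal element $r(h)$ of $R$ with $h\pre r(h)$. If $r(h)\pre h\Delta^e$, then $F^{(N-1)e}h=r(h)$.
\end{lemma}

\begin{proof}
We have $h\pre Fh$, and $F^kh\pre F^kr=r$ whenever $h\pre r\in R$. This gives the first claim.

The second is clear for $e=0$. For $e\ge1$, put $r=r(h)$ and $g=h\Delta^{e-1}\wedge r\in\Omega$. As $h\pre g\pre r$, we have $r(g)=r$. Moreover $r\Delta^{-1}\pre g$, and the inequality is strict since $r\Delta^{-1}\in R$. The chain $r\Delta^{-1}\prec g\pre Fg\pre\cdots$ increases strictly until it reaches $r$, so
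$$
 r=F^{N-1}g=(F^{N-1}h)\Delta^{e-1}\wedge r .
$$
Thus $r(F^{N-1}h)=r\pre(F^{N-1}h)\Delta^{e-1}$, and we conclude by induction on $e$.
\end{proof}

The first claim recovers Theorems~1.1 and~1.2 of~\cite{GG1}. In particular, $\SC(x)$ is the set of rigid conjugates of $x$, and $c(x)=r(\rho)$.

To treat elements which are not super summit, put $h_i=\PP_i(x)$, and let $p-a_i$ and $q+b_i$ be the infimum and supremum of $\s^i(x)$. The sequences $a_i,b_i\ge0$ are non-increasing, and $h_{i+1}=F_{a_i,b_i}h_i$. The next lemma shows that they decrease simultaneously. Its proof adapts the argument given for cycling in~\cite{BKL}.

\begin{lemma}\label{L:summit}
If $a_i>0$, then $a_{i+N-1}<a_i$. If $b_i>0$, then $b_{i+N-1}<b_i$.
\end{lemma}

\begin{proof}
Replacing $x$ by $x^{-1}$ exchanges the two claims. Suppose that $a_j=a>0$ for $i\le j\le i+N-1$.

For these $j$ we have $q-p+a+b_j\ge2$. Indeed, otherwise $p=q$ and $b_j=0$, so $\s^j(x)$ is a conjugate of $\Delta^p$ of the form $\Delta^ps^{-1}$ with $1\ne s\in P$. If $\Delta^e$ is central, with $e\ge1$, its $e$-th power is then both equal to $\Delta^{pe}$ and strictly smaller.

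Put $U=D^{a-1}A$ and $C=\id\wedge U$. Since $UD^{b_j}B=D^{q-p+a+b_j-1}$ is a positive power of $D$,
$$
 F_{a,b_j}=(D\wedge D^{b_j}B)\,C .
$$
The set of fixed points of $C$ is $Y=\{g\mid\inf(x^g)>p-a\}$. It contains $\Omega$ and $DY=Y$, so it contains prefixes of $h_i$. The decreasing sequence $C^kh_i$ is bounded below by each of them. Hence it stabilises at the largest element $m$ of $Y$ with $m\pre h_i$.

Let $f=h_i\wedge m\Delta$. Then $f\ne m\Delta$ by maximality of $m$, and $C^kf=C^kh_i\wedge m\Delta$ decreases strictly until it reaches $m$. So $C^{N-1}h_i\wedge m\Delta=m$, and $C^{N-1}h_i=m$ by~(\ref{E:head}). The operators $D\wedge D^{b_j}B$ commute with $C$, so they preserve $Y$, and $h_{i+N-1}$ is obtained by applying $N-1$ of them to $m$. Thus $h_{i+N-1}\in Y$, contradicting $a_{i+N-1}=a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rigid}]
Write $c=c(x)$. By~(\ref{E:shortest}), $d=\ell(c)=\sup(c)$.

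(1) From $Fc=c$ and~(\ref{E:head}) we get $Ac\wedge Bc=c$. Iterating, $c=\bigwedge_{i+j=2m}A^iB^jc$. As $c\in\Omega$, each term has $A^mc$ or $B^mc$ as a prefix, so $A^mc\wedge B^mc\pre c$. Consequently,
$$
 F^m\rho\pre A^m\rho\wedge B^m\rho\pre A^mc\wedge B^mc\pre c.
$$
Since $r(\rho)=c\pre\rho\Delta^d$, Lemma~\ref{L:speed} gives $F^m\rho=c$ for $m\ge(N-1)d$.

(2) We have $c\pre\PP_T(x)\pre\Delta^T$, so $d\le T$. For the upper bound, define $r_0=c$ and $r_{i+1}=F_{a_i,b_i}r_i$. The operators $F_{a,b}$ preserve $\pre$ and commute with $F$ and $D$. By induction,
$$
 r_i\in R\qquad\mbox{and}\qquad h_i\pre r_i\pre h_i\Delta^d\qquad\mbox{for all } i.
$$
From $x=c\,x^c\,c^{-1}$ we see that $a_0,b_0\le d$. So $h_i\in\Omega$ for $i=(N-1)d$, by Lemma~\ref{L:summit}. Then $r(h_i)\pre r_i\pre h_i\Delta^d$, and by Lemma~\ref{L:speed} another $(N-1)d$ slidings give a rigid element.

(3) Now $\rho=1$, and $T\le(N-1)d$ by Lemma~\ref{L:speed}. The sequence $e_m=A^m1\wedge\Delta$ increases within $[1,\Delta]$ and satisfies $e_{m+1}=Ae_m\wedge\Delta$, so it is constant for $m\ge N$. The same holds for $B$. Hence, by~(1),
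$$
 c\wedge\Delta=x^N\Delta^{-Np}\wedge x^{-N}\Delta^{Nq}\wedge\Delta .
$$
We have $\Delta^{Np}\pre x^N\pre\Delta^{Nq}$, and $x^N$ has a rigid conjugate with infimum $Np$ and supremum $Nq$. These are therefore the infimum and supremum of $x^N$, so $\p(x^N)=c\wedge\Delta$. This element $h$ is the first factor of the normal form of $c$. It lies in $\Omega$ and $r(h)=c$, so $x^h$ is super summit with $c(x^h)=h^{-1}c$. As $\s(x^N)=(x^h)^N$, the claim follows by induction on $d$.
\end{proof}

\section{Examples}\label{S:examples}

We now construct Garside groups in which each cyclic sliding feeds one letter to a row of finite automata, and a rigid element appears exactly when the row produces an unexpected letter.

\subsection{Garside groups from automata}\label{SS:groups}

A {\bf bireversible automaton} consists of finite sets $\Sigma$ of {\bf states} and $Q$ of {\bf letters}, and a set of rules $hv=v'h'$ with $h,h'\in\Sigma$ and $v,v'\in Q$, such that each of the four maps sending a rule to $(h,v)$, $(h,v')$, $(h',v)$ and $(h',v')$ is a bijection onto $\Sigma\times Q$. We say that $h$ reads $v$, outputs $v'$ and becomes $h'$.

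A state thus acts bijectively on infinite sequences of letters, and preserves the position of the first difference between two sequences. Its inverse is the action of a formal inverse $\bar h$, with the rules $\bar hv'=v\bar h'$. A word $w$ in the states and their inverses acts by composition. A letter passes through it from right to left, giving a relation $wv=v'w'$.

Let $\Gamma$ be the group generated by $\Sigma\cup Q$ with the rules as relations. By~\cite{GM}, its Cayley graph is a product of two trees $T_1\times T_2$, and $\Gamma$ preserves the factors. A path labelled by a reduced word in $\Sigma^{\pm1}$ projects to a geodesic of the same length in $T_1$ and to a point in $T_2$, and symmetrically for $Q^{\pm1}$. Let $|\gamma|_1$ and $|\gamma|_2$ be the distances between the projections of $1$ and $\gamma$. Define
$$
 G_0=\{(\gamma,i,j)\in\Gamma\times\ZZ^2\mid i\equiv|\gamma|_1,\ j\equiv|\gamma|_2 \bmod 2\},
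$$
let $P_0\subset G_0$ be given by $|\gamma|_1\le i$ and $|\gamma|_2\le j$, and put $\Delta=(1,2,2)$. Similar passages from buildings to Garside structures are used in~\cite{HH}.

\begin{lemma}
$(G_0,P_0,\Delta)$ is a Garside structure of finite type.
\end{lemma}

\begin{proof}
The prefix order is a product of two orders, one for each tree. Each is defined on the pairs $(a,i)$ formed by a vertex and an integer of matching parity, by $(a,i)\le(b,j)\Leftrightarrow{\rm dist}(a,b)\le j-i$.

Suppose that $(a,i)$ and $(b,j)$ are incomparable. Put $k=(i+j+{\rm dist}(a,b))/2$, and let $m\in[a,b]$ be the vertex at distance $k-i$ from $a$. Then $(m,k)$ is an upper bound. If $(u,l)$ is another one, then $m$ lies on $[a,u]$ or $[b,u]$, say the former, and ${\rm dist}(m,u)\le(l-i)-(k-i)=l-k$. So $(m,k)$ is the lcm. The map $(a,i)\mapsto(a,-i)$ reverses the order, so gcds exist too.

The homomorphism $\lambda(\gamma,i,j)=i+j$ is positive on $P_0\setminus\{1\}$, which bounds the length of chains. The element $\Delta$ is central. The simple elements are those with $|\gamma|_1\le\min(i,2-i)$ and $|\gamma|_2\le\min(j,2-j)$. They are finite in number, and they include the atoms $(h^{\pm1},1,0)$ and $(v^{\pm1},0,1)$, for $h\in\Sigma$ and $v\in Q$, which generate $G_0$.
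\end{proof}

We denote these atoms by $h,\bar h,v,\bar v$. The relations $wv=v'w'$ hold in $G_0$, and $w'$ is reduced if $w$ is, since they have the same length and $|w'|_1=|w|_1$.

We enlarge $G_0$ using the standard description of Garside structures by germs; see~\cite[Chapter~VI]{book}, and~\cite{BDM} for its origin.

\begin{theorem}\label{T:germ}
Let $S$ be a finite set with a partial product and a unit $1$, such that:
\begin{enumerate}
\item $(ab)c$ is defined if and only if $a(bc)$ is, and then they are equal;
\item the product is left and right cancellative;
\item there is an additive map $\lambda:S\to\ZZ_{\ge0}$ vanishing only at $1$;
\item every element is a left and a right divisor of some fixed $\Delta\in S$;
\item left divisibility is a lattice order.
\end{enumerate}
Then the monoid presented by $S$ and its product is the positive monoid of a Garside structure of finite type. Its Garside element is $\Delta$, and its simple elements, with their partial product, form $S$.
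\end{theorem}

Fix a letter $z\in Q$. Let $S_0$ be the set of simple elements of $G_0$, a product being defined when it is simple. Let $S_1$ be the set of the eight square-free monomials in three commuting variables $z,t,t'$, a product being defined when it is square-free. Glue $S_1$ to $S_0$ by identifying $1,\,z,\,tt',\,ztt'$ with $1,\,z,\,\partial(z),\,\Delta$. On these four elements the two products agree: the only products of non-trivial factors are $z\,\partial(z)=\partial(z)\,z=\Delta$. Let $S=S_0\cup S_1$, with only the products defined in $S_0$ or in $S_1$.

\begin{proposition}\label{P:glue}
The set $S$ satisfies the hypotheses of Theorem~\ref{T:germ}, and the resulting Garside group $G$ has $||\Delta||=4$.
\end{proposition}

\begin{proof}
Both pieces satisfy the five conditions. Condition~4 for $S$ is clear, and for Condition~3 we extend $\lambda$ by $\lambda(t)=1$ and $\lambda(t')=2$. The elements of $S_0\cap S_1$ have weights $0,1,3,4$. Since $\Delta=h\bar hz\bar z$ has weight $4$, we get $||\Delta||=4$.

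(1) Let $(ab)c$ be defined, with $a,b,c\ne1$. If the two products are taken in different pieces, then $ab\in S_0\cap S_1$ has weight $2$ or $3$. So $ab=\partial(z)$ and $c=z$, and the second product is defined in both pieces. Thus the whole product can be taken in one piece, where it equals $a(bc)$. The converse is symmetric.

(2) If $ab=ab'$, with the products taken in different pieces, then $a$ and $ab$ lie in $S_0\cap S_1$. In neither piece does $z$ divide $\partial(z)$. So $a=1$, or $ab=a$, or $ab=\Delta$, and in each case $b=b'$. Right cancellation is symmetric.

(5) As $S$ is finite with minimum $1$, it suffices to find an lcm of any $a$ and $b$. The order of $S$ restricts to the given order on each piece, and the multiples of an element outside $S_0\cap S_1$ all lie in its piece. So if $a,b\in S_i$ are not both in $S_0\cap S_1$, their lcm in $S_i$ is an lcm in $S$. If $a,b\in S_0\cap S_1$, they are comparable or have $\Delta$ as their only common multiple. If $a\notin S_1$ and $b\notin S_0$, their common multiples form a non-empty subset of the chain $\{\partial(z),\Delta\}$.
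\end{proof}

The new atom $t$ lets $z$ slide past it, and stops all other letters:

\begin{lemma}\label{L:slide}
Let $w=h_1\cdots h_m$, with $m\ge1$, be a reduced word in the states and their inverses, and let $v_1v_2\cdots$ be the image of $zzz\cdots$ under $w$. Then $x=zwt\in G$ has canonical length $m+1$, and:
\begin{enumerate}
\item If $K$ is the first index with $v_K\ne z$, then $x$ is super summit, has rigid conjugates, and $c(x)=z^K$, which has canonical length $K$.
\item If $v_k=z$ for all $k$, then $x$ has no rigid conjugate.
\end{enumerate}
\end{lemma}

\begin{proof}
For any $v\in Q$, the left normal form of $vwt$ is $(vh_1)\cdot h_2\cdots h_m\cdot t$, since every factor after the first is an atom whose product with the preceding factor is not simple. Hence $\p(vwt)=vh_1\wedge zt'$. The atoms which are prefixes of $zt'$ are $z$ and $t'$. Those which are prefixes of $vh_1$ are $v$ and one atom of the form $h$ or $\bar h$. Therefore $\p(vwt)=z$ if $v=z$, and $vwt$ is rigid otherwise.

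Put $w_0=w$ and $v_0=z$, and define reduced words $w_k$ by $w_kz=v_{k+1}w_{k+1}$. If $v_k=z$, then
$$
 \s(v_kw_kt)=w_ktz=w_kzt=v_{k+1}w_{k+1}t .
$$
In the first case, $\s^K(x)$ is rigid and has the same canonical length as $x$. So $x$ is super summit, and $c(x)=\PP_K(x)=z^K$ by Lemma~\ref{L:speed}. As $z^2$ is not simple, $\ell(z^K)=K$. In the second case no $\s^k(x)$ is rigid, and Theorem~\ref{T:rigid}~(2) shows that there is no rigid conjugate.
\end{proof}

\subsection{Running a periodic program}

Lemma~\ref{L:slide} only supplies the constant input $zzz\cdots$. We turn it into an arbitrary periodic input by means of a linear automaton, of the kind used in~\cite{BDR} to generate a lamplighter group.

Let $W$ be a finite $\FF_3$-vector space. The {\bf linear automaton} on $W$ has a copy of $W$ as its states and another as its letters; the state $b$ reads $v$, outputs $v+b$ and becomes $b-v$. Any two of these four vectors determine the others, so it is bireversible. Write an input as $f=\sum_{j\ge0}v_jX^j$. The successive states have generating series $(b-Xf)/(1-X)$, so $b$ acts by
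\begin{equation}\label{E:linear}
 f\longmapsto\theta f+\frac{b}{1-X},\qquad\mbox{where }\ \theta=\frac{1+X}{1-X}.
\end{equation}

\begin{lemma}\label{L:linear}
Let $M$ be a power of $3$ and let $V\in W[X]$ have degree less than $M$. Then some word of $M$ states, computable in time polynomial in $M$, acts by
$$
 f\longmapsto\frac{(1+X^M)f+V}{1-X^M}.
$$
\end{lemma}

\begin{proof}
By~(\ref{E:linear}), the word $b_1\cdots b_M$ acts by
$$
 f\longmapsto\theta^Mf+(1-X)^{-M}\sum_{i=1}^Mb_i(1+X)^{i-1}(1-X)^{M-i}.
$$
The powers of $\theta$ are linearly independent, so the polynomials $(1+X)^{i-1}(1-X)^{M-i}$ form a basis of the polynomials of degree less than $M$. Solve for the $b_i$, and use $(1\pm X)^M=1\pm X^M$.
\end{proof}

\begin{proposition}\label{P:alarm}
Fix a bireversible automaton whose number of letters is a power of $3$, and a set of at least two letters, called {\bf alarms}. There is a Garside group of finite type with $||\Delta||=4$ with the following property. Given a word $u$ of states and a word $V$ of letters whose length $|V|$ is a power of $3$, one can compute in polynomial time an element $x$ of canonical length $2(|u|+|V|+1)$ such that:
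\begin{enumerate}
\item If the first alarm in $u(VVV\cdots)$ is its $K$-th letter, then $x$ is super summit, has rigid conjugates, and $\ell(c(x))=K$.
\item If $u(VVV\cdots)$ contains no alarm, then $x$ has no rigid conjugate.
\end{enumerate}
\end{proposition}

\begin{proof}
Identify $Q$ with an $\FF_3$-vector space and let $z=0$. Add to the automaton the states of the linear automaton on $Q$. Add also a state $e$ with rules $ev=\pi(v)e$, where $\pi$ is a permutation of $Q$ moving exactly the alarms. The result is bireversible; let $G$ be its group from Proposition~\ref{P:glue}.

By Lemma~\ref{L:linear} with $f=0$, some word $g$ of $|V|$ linear states sends $zzz\cdots$ to $VVV\cdots$. Consider the reduced word $w=\overline{ug}\;e\;ug$, where the bar denotes the formal inverse. The first difference between $w(zzz\cdots)$ and $zzz\cdots$ occurs at the same position as that between $e(u(VVV\cdots))$ and $u(VVV\cdots)$, that is, at the first alarm. Apply Lemma~\ref{L:slide} to $x=zwt$.
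\end{proof}

We refer to the positions of $u$ as {\bf cells}, numbered in the order in which a letter passes through them, and to the passage of one copy of $V$ as a {\bf round}.

\subsection{Exponentially long optimal conjugators}

We need $u$ and $V$ of length $O(n)$ whose first alarm comes after $2^n$ letters. The cells will hold a counter which runs through all its values, one per round, and each round will test whether all bits of the counter are $1$.

The counter is Aleshin's automaton~\cite{Aleshin}. A bit $\beta\in\{0,1\}$ reads $v\in\{0,1,2\}$, outputs $v'$ and becomes $\beta'$ according to the following table, from which bireversibility can be read off.
\begin{equation}\label{E:aleshin}
\begin{array}{c|cccccc}
(v,\beta)&(0,0)&(0,1)&(1,0)&(1,1)&(2,0)&(2,1)\\ \hline
(v',\beta')&(1,1)&(2,0)&(2,1)&(1,0)&(0,0)&(0,1)
\end{array}
\end{equation}

\begin{lemma}\label{L:counter}
Passing the letter $0$ through $r$ bits permutes $\{0,1\}^r$ in a single cycle.
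\end{lemma}

\begin{proof}
Let $\nu_v$ be the number of elements of $\{0,1\}^r$ for which the output is $v$. For $r=0$ we have $(\nu_0,\nu_1,\nu_2)=(1,0,0)$, and increasing $r$ replaces this triple by $(2\nu_2,\nu_0+\nu_1,\nu_0+\nu_1)$. So $\nu_0+\nu_1$ is always odd. If the claim holds for $r$, then bit $r+1$ is flipped $\nu_0+\nu_1$ times during one cycle of the first $r$ bits. Hence it holds for $r+1$.
\end{proof}

The test rests on the following computation in $\FF_3[[X]]$.

\begin{lemma}\label{L:test}
Let $n\ge3$ be a power of $3$ and let $0\le s\le n-1$. The coefficients of $\theta^s(1-X)^{-2}$ are periodic with period $3n$, and the coefficient of $X^{n-1}$ is non-zero if and only if $s=n-1$.
\end{lemma}

\begin{proof}
The series equals $(1+X)^s(1-X)^{3n-s-2}/(1-X^{3n})$, whose numerator is a polynomial of degree $3n-2$. This gives the periodicity.

Multiplying by $(1-X)^n=1-X^n$ does not change the coefficient of $X^{n-1}$, and gives $(1+X)^s(1-X)^{n-2-s}$. For $s\le n-2$ this is a polynomial of degree $n-2$. For $s=n-1$ it is $(1+X)^{n-1}/(1-X)$, in which $X^{n-1}$ has coefficient $2^{n-1}\ne0$.
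\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:exp}]
Take the states $(\beta,b)\in\{0,1\}\times\FF_3$ and the letters $(i,v)\in\FF_3^2$. We call $\beta$ the bit and $b$ the register of a state, and $i$ the type and $v$ the value of a letter. Types never change. The state $(\beta,b)$ reads $(i,v)$ as follows.
\begin{itemize}
\item If $i\ne2$ and $\beta=0$, nothing changes.
\item If $i\ne2$ and $\beta=1$, it outputs $(i,v+b)$ and becomes $(1,b-v)$.
\item If $i=2$, it outputs $(2,v')$ and becomes $(\beta',b)$, as in~(\ref{E:aleshin}).
\end{itemize}
Each case is bireversible on its own sets of states and letters, so the automaton is bireversible. The alarms are $(1,1)$ and $(1,2)$. Let $G$ be the group given by Proposition~\ref{P:alarm}.

Let $n=3^k$. Define $V=V_0\cdots V_{9n-1}$ as follows. For $j<6n$ the letter $V_j$ has value $j+1$, and it has type $0$, except that $V_{n-1}$ has type $1$. The last $3n$ letters are $(2,0)$. Let $u$ have $n-1$ cells, with all registers $0$.

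Consider a round which starts with all registers $0$. Its first $6n$ letters do not change the bits, and their values are the first $6n$ coefficients of $(1-X)^{-2}$. By~(\ref{E:linear}), after passing $s$ cells with bit $1$, their values are the first $6n$ coefficients of $\theta^s(1-X)^{-2}$. The only letter of type $1$ is in position $n-1$. So by Lemma~\ref{L:test}, the round outputs an alarm if and only if all $n-1$ bits are $1$.

At any time, the state of the linear automaton is the difference between its next output and its next input. If the input $(1-X)^{-2}$ were continued indefinitely, each register would therefore have period $3n$, again by Lemma~\ref{L:test}. Hence all registers are $0$ after $6n$ letters. The last $3n$ letters leave the registers alone, and apply to the bits the $3n$-th power of the cycle in Lemma~\ref{L:counter}. As $3n$ is odd, this power is again a cycle of length $2^{n-1}$.

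We can thus choose the initial bits so that they are all $1$ for the first time at the start of round number $2^{n-1}$. The first alarm is then in position
$$
 K=9n(2^{n-1}-1)+n\ \ge\ 2^n .
$$
Proposition~\ref{P:alarm} gives a super summit element $x$ with rigid conjugates, with $\ell(x)=20n$ and $\ell(c(x))=K$. The theorem follows from~(\ref{E:shortest}).
\end{proof}

The same group shows that Theorem~\ref{T:rigid}~(2) has no analogue for sliding circuits in general: without rigid conjugates, the number of slidings is not bounded in terms of $\ell(c(x))$.

\begin{example}
In $G$, the atom $e$ commutes with $z=(0,0)$ and with $v=(0,1)$. For $j\ge1$ let $y=(ze)(ve)^j\,e\,t$, which is in left normal form. The conjugate $y^z=(ve)^j(ze)\,e\,t$ is rigid. Cycling, that is, conjugation by the first factor, sends $y$ successively to the non-rigid elements $(ve)^{j-i}(ze)\,t\,(ve)^i\,e$ for $i=0,\ldots,j$, and then to the rigid element $t\,(ve)^j(ze)\,e$. From then on it permutes the factors cyclically.

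Now give $G\times\ZZ$ the product Garside structure and let $x=(y,j+4)$. As $\inf(y)=0$ and $\sup(y)=j+3$, iterated sliding of $x$ is iterated cycling of its first coordinate. So $x$ needs $j+2$ slidings to reach $\SC(x)$, although $c(x)=(z,0)$ is an atom.
\end{example}

\subsection{The complexity of detecting rigid conjugates}

We use Barrington's commutator construction~\cite{Barrington} for quantified Boolean formulas, as in~\cite{CF}, and Bennett's device of undoing a computation to clear its workspace~\cite{Bennett}.

Let $\phi$ be a closed prenex formula with $m$ quantifiers and let $g\in A_5$. There is a sequence of $4^m$ elements of $A_5$ whose product is $g$ if $\phi$ is true and $1$ otherwise. This is clear for $m=0$. For a universal quantifier with instances $\phi_0$ and $\phi_1$, write $g=aba^{-1}b^{-1}$, as is always possible in $A_5$, and concatenate the sequences for $(\phi_0,a)$, $(\phi_1,b)$, $(\phi_0,a^{-1})$ and $(\phi_1,b^{-1})$. For a negation, use the target $g^{-1}$ and multiply the last term by $g$; this handles existential quantifiers. Taking $g\ne1$, we obtain $g_0,\ldots,g_{4^m-1}$ whose product is non-trivial if and only if $\phi$ is true. Each $g_i$ is computable in polynomial time from $\phi$ and the digits of $i$.

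\begin{proof}[Proof of Theorem~\ref{T:pspace}]
In any fixed Garside group of finite type the problem is in PSPACE: apply $|[1,\Delta]|^{\ell(x)}$ slidings, keeping only the current normal form and a binary counter, and check whether the result is rigid. For hardness we use Proposition~\ref{P:alarm}. It suffices to find a fixed automaton, and to compute from $\phi$ in polynomial time words $u$ and $V$ such that $u(VVV\cdots)$ contains an alarm if and only if $\phi$ is true.

{\it The automaton.} Choose a finite $\FF_3$-vector space $I$ containing distinct non-zero vectors called ${\rm read}$ and ${\rm write}_f$, for all maps $f:A_5\to A_5$. The states are the pairs $(\iota,\gamma)\in I\times A_5$, formed by an instruction and a content. There are three kinds of letters.
\begin{itemize}
\item A loader $a\in I$ changes $(\iota,\gamma)$ to $(\iota+a,\gamma)$ and leaves as $a-\iota$.
\item A worker $(r,\varepsilon)\in A_5\times\{0,1\}$ leaves $({\rm read},\gamma)$ as $(r\gamma,\varepsilon)$, and changes $({\rm write}_f,\gamma)$ to $({\rm write}_f,\gamma f(r))$. Nothing else changes when a worker passes a cell.
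\item Blanks change nothing. We take at least one, and so many that $|Q|$ is a power of $3$.
\end{itemize}
The loaders form the linear automaton on $I$, with states and letters exchanged. In the other rules, one of the state and the letter is unchanged and determines a permutation of the other. So the automaton is bireversible. The alarms are the workers $(r,1)$ with $r\ne1$.

{\it Gates.} Suppose that there are $L$ cells, with instructions $0$ and contents $\gamma_1,\ldots,\gamma_L$, and let $M$ be the least power of $3$ with $M\ge L$. By Lemma~\ref{L:linear}, read modulo $X^M$, a suitable word of $M$ loaders adds any prescribed vector of $I^L$ to the instructions. We may load instructions, send one worker $(1,\varepsilon)$, and unload them. Thus $2M+1$ letters can perform either of the following operations:
\begin{itemize}
\item replace $\gamma_j$ by $\gamma_jf(\gamma_i)$, for given $f$ and $i<j$, with no alarm;
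\item output an alarm if and only if $\gamma_i\ne1$, for given $i$.
\end{itemize}
Store a bit as $1$ or $\sigma$, where $\sigma\in A_5$ is an involution, and keep cell $1$ as a dummy. The first operation gives NOT and controlled NOT gates. As $\sigma$ is a commutator, four such operations flip a bit exactly when two others are set. The only restriction is that controls precede targets. Hence a Boolean circuit can be evaluated in work cells placed after its inputs, and these cells can be cleared by running the gates backwards.

{\it The program.} After the dummy cell, $u$ consists of a $2m$-bit counter $i$, starting from the least significant bit and with a carry cell before each bit; then work cells; then an accumulator $\gamma$; and finally two test cells. All contents are initially $1\in A_5$, so $i=0$. One round does the following.
\begin{enumerate}
\item Compute the bit ``$i=0$'' in the work cells, the bit ``$\gamma\ne1$'' in the first test cell, and their conjunction in the second. Output an alarm if it is set. Undo these computations.
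\item Compute $g_i$ in the work cells, as $60$ indicator bits. Multiply $\gamma$ on the right by $g_i$. Clear the work cells.
\item Increase $i$ modulo $4^m$. To do so, compute all carries; then, from the most significant bit downwards, add each carry to its bit and clear that carry.
\end{enumerate}
In each gate the controls precede the target, and there are polynomially many gates. Let $V$ be the corresponding word, padded with blanks until its length is a power of $3$. After $k\cdot4^m$ rounds we have $i=0$ and $\gamma=(g_0\cdots g_{4^m-1})^k$, and at the start of all other rounds $i\ne0$. So an alarm occurs if and only if $\phi$ is true.
\end{proof}

\end{document}
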